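\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\theoremstyle{plain}
   \newtheorem{theorem}{Theorem}[section]
   \newtheorem{proposition}[theorem]{Proposition}
   \newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
   \newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\per}{\operatorname{per}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\begin{document}
\title[Marcus's conjecture for three blocks]
{Derivations on the polynomial algebra and
Marcus's conjecture on permanents for three blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Marcus conjectured that the permanent of a positive semidefinite matrix
consisting of $m \times m$ blocks of size $k$
is at least the permanent of the matrix formed by the permanents of the blocks.
Lieb settled the case $m=2$ in 1966.
We settle the case $m=3$ for every $k$, together with the condition for equality.
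The proof rests on the commutation relation between multiplications and derivations,
and on two estimates for the derivatives of a product of quadratic forms.
We also obtain the conjecture for general $m$ under an explicit lower bound on $k$;
for $m=4$ this bound is $k \geq 3$.
\end{abstract}
\maketitle
%
%
\section{Introduction}
%
%
This paper proves Marcus's conjecture on the permanent of a partitioned matrix
in the case of three blocks.

We begin with the conjecture.
Let $A = (A_{ij})_{1 \leq i,j \leq m}$ be a positive semidefinite Hermitian matrix of size $mk$,
divided into blocks $A_{ij}$ of size $k \times k$.
Marcus conjectured that
\begin{equation}\label{eq:Marcus}
   \per A \geq \per \bigl( \per A_{ij} \bigr)_{1 \leq i,j \leq m}
\end{equation}
(see \cite{MM}).
For $k=1$ the two sides coincide, so we assume $k \geq 2$ throughout.
The conjecture also asserts that, when the $A_{ii}$ are positive definite,
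equality occurs only for block diagonal $A$.

Lieb proved (\ref{eq:Marcus}) for $m=2$ (\cite{L}).
For general $m$, Pate obtained a weaker inequality,
with an extra factor $1/m!$ on the right (\cite{P1}).
As far as we know, the case $m=3$ has remained open;
see the surveys \cite{Z} and \cite{W}.
The inequality (\ref{eq:Marcus}) is also the instance of
Lieb's permanental dominance conjecture
given by the trivial character of the wreath product $S_k \wr S_m \subset S_{mk}$.
Permanental dominance has recently been established
for the characters of the full symmetric group (\cite{D}; see also \cite{Li}),
but that theorem does not cover this subgroup.

We prove both parts of the conjecture for $m=3$ and all $k$.
The inequality remains true when each $\per A_{ij}$ is replaced by its absolute value.
We prove the same assertions for $m \geq 4$ provided that $2^k \geq \kappa_m + 1$, where
$$
   \kappa_m = \frac{m(m-1)(2m-1)}{6 \lfloor m/2 \rfloor}.
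$$
This includes $m = 4$ with $k \geq 3$, and $m = 5$ with $k \geq 4$.
We do not prove the conjecture for all pairs $(m,k)$.

We regard $\per A$ as the squared norm of a product of $m$ forms of degree $k$,
and expand such norms by the commutation relation
between multiplications and derivations.
When $2^k \geq \kappa_m+1$, it is enough to group the forms in pairs.
This is not enough for $(m,k) = (3,2)$, which is the essential case.
There we need a lower bound for the interaction of one form
with the product of the other two, and this interaction is subject to cancellation.
In Section~\ref{sec:three} we bound it in two ways.
One bound works for nearly orthogonal forms,
and the other, obtained from the Mahler measure, works in the remaining range.
%
%
\section{Permanents as inner products}
\label{sec:inner products}
%
%
Let $\mathcal{P} = \mathbb{C}[z_1,\ldots,z_d]$ with $d \geq 2$.
We give $\mathcal{P}$ the Hermitian inner product, linear in the first argument, such that
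$$
   \ip{z^{\alpha}}{z^{\beta}} = \alpha! \, \delta_{\alpha\beta}
$$
for multi-indices $\alpha$ and $\beta$.
It is invariant under unitary changes of the variables.
A \textit{form} is a homogeneous element of $\mathcal{P}$.
We say that a form is \textit{split} if it is a product of linear forms.

For $f = \sum_{\alpha} f_{\alpha} z^{\alpha} \in \mathcal{P}$,
we consider the differential operator
$$
   f^* = \sum_{\alpha} \overline{f_{\alpha}} \, \partial^{\alpha},
   \qquad \partial_i = \partial / \partial z_i.
$$
Since $\partial_i$ is adjoint to the multiplication by $z_i$, we have
$\ip{fg}{h} = \ip{g}{f^* h}$.
If $\ell$ is a linear form, then $\ell^*$ is a derivation,
and $\ell^* \ell' = \ip{\ell'}{\ell}$ for every linear form $\ell'$.
Applying this repeatedly, we obtain the classical formula of Marcus and Newman (\cite{MN}):
\begin{equation}\label{eq:Gram}
   \ip{\ell_1 \cdots \ell_n}{\ell'_1 \cdots \ell'_n}
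   = \per \bigl( \ip{\ell_p}{\ell'_q} \bigr)_{1 \leq p,q \leq n}.
\end{equation}

Now let $A$ be as in the Introduction, and take $d = mk$.
Then $A$ is the Gram matrix of some linear forms $\ell_1,\ldots,\ell_{mk}$.
Let $u_i$ be the product of the $k$ linear forms belonging to the $i$th block.
By (\ref{eq:Gram}),
\begin{equation}\label{eq:translation}
   \per A = \| u_1 \cdots u_m \|^2, \qquad
   \per A_{ij} = \ip{u_i}{u_j}.
\end{equation}
Thus our task is to bound the norm of a product of split forms from below.
%
%
\section{The commutation relation and the norm of a product}
%
%
By the Leibniz rule, $f^*$ can be moved past the multiplication by $f$ as follows:
\begin{equation}\label{eq:commutation}
   f^*(fg) = \sum_{\alpha} \frac{1}{\alpha!} \,
   (\partial^{\alpha} f) \cdot (\partial^{\alpha} f)^* g.
\end{equation}
For a form $f$ of degree $k$, an element $g \in \mathcal{P}$, and $0 \leq r \leq k$, we put
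$$
   C_r(f,g) = \sum_{|\alpha| = k-r} \frac{1}{\alpha!} \,
   \| (\partial^{\alpha} f)^* g \|^2 .
$$
These numbers are nonnegative, and $C_0(f,g) = \|f\|^2 \|g\|^2$.
They do not depend on the choice of orthonormal variables.
The inner product of (\ref{eq:commutation}) with $g$ gives
the following known identity (see Reznick \cite{R}).

\begin{proposition}\label{prop:expansion}\sl
   For a form $f$ of degree $k$ and $g \in \mathcal{P}$, we have
   $$
      \|fg\|^2 = \|f\|^2 \|g\|^2 + C_1(f,g) + \cdots + C_k(f,g).
   $$
   In particular $\|fg\| \geq \|f\| \, \|g\|$.
\end{proposition}

The last inequality is Bombieri's inequality (\cite{BBEM}).

Suppose that $g$ is also a form of degree $k$.
Expanding $(\partial^{\alpha} f)^* g$ in monomials, we find
\begin{equation}\label{eq:C_r}
   C_r(f,g) = \sum_{|\alpha| = |\beta| = k-r}
   \frac{|\ip{\partial^{\beta} g}{\partial^{\alpha} f}|^2}{\alpha! \, \beta!}.
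\end{equation}
For example, $C_k(f,g) = |\ip{f}{g}|^2$.
The next lemma will decide the case of equality.

\begin{lemma}\label{lem:vanishing}\sl
   Let $f$ and $g$ be nonzero split forms of degree $k$.
   If $C_1(f,g) = 0$,
   then every linear factor of $f$ is orthogonal to every linear factor of $g$.
\end{lemma}

\begin{proof}
Let $L_f$ be the span of the linear forms $\partial^{\alpha} f$ with $|\alpha| = k-1$.
If a linear form $\ell$ is orthogonal to $L_f$,
then $\partial^{\alpha} \ell^* f = 0$ for all these $\alpha$, and hence $\ell^* f = 0$.
Thus $f$ is a polynomial in an orthonormal basis of $L_f$,
and its linear factors belong to $L_f$.
The same is true of $g$.
By (\ref{eq:C_r}), the condition $C_1(f,g) = 0$ says that $L_f$ is orthogonal to $L_g$.
\end{proof}
%
%
\section{Products of split forms taken in pairs}
\label{sec:pairs}
%
%
A split form has few linearly independent derivatives.
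This leads to a lower bound for each term in Proposition~\ref{prop:expansion}.

\begin{proposition}\label{prop:pair}\sl
   Let $f$ and $g$ be forms of degree $k$, and assume that $f$ is split.
   Then $C_r(f,g) \geq \binom{k}{r} |\ip{f}{g}|^2$. Consequently,
   $$
      \|fg\|^2 \geq \|f\|^2 \|g\|^2 + (2^k - 1) |\ip{f}{g}|^2.
   $$
\end{proposition}

\begin{proof}
Consider the square matrix
$$
   T = \left(
   \frac{\ip{\partial^{\beta} g}{\partial^{\alpha} f}}{\sqrt{\alpha! \, \beta!}}
   \right)_{|\alpha| = |\beta| = k-r}.
$$
By (\ref{eq:C_r}), $C_r(f,g)$ is the sum of the squares of the singular values of $T$.
Each $\partial^{\alpha} f$ here is a linear combination of products of $r$ factors of $f$,
so the rank of $T$ is at most $\binom{k}{r}$.
The Euler type operator $\sum_{|\alpha| = k-r} z^{\alpha} \partial^{\alpha} / \alpha!$
acts on the forms of degree $k$ as the scalar $\binom{k}{r}$,
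so $\operatorname{tr} T = \binom{k}{r} \ip{g}{f}$.
Since $|\operatorname{tr} T|$ is at most the sum of the singular values,
the Cauchy--Schwarz inequality gives
$$
   \binom{k}{r}^2 |\ip{f}{g}|^2 \leq \binom{k}{r} C_r(f,g).
$$
The second assertion follows by summing over $r \geq 1$.
\end{proof}

\begin{remark}
   For $f=g$ this reads $\|f^2\|^2 \geq 2^k \|f\|^4$, which is Pate's inequality (\cite{P2}).
   Proposition~\ref{prop:pair} is a variant of it, and we claim no novelty for this step.
\end{remark}

Applying this to disjoint pairs, we can treat $m$ forms when $k$ is large enough.

\begin{theorem}\label{thm:pairs}\sl
   Assume that $m \geq 3$ and $2^k \geq \kappa_m + 1$.
   Let $u_1,\ldots,u_m$ be split forms of degree $k$ and norm $1$,
   and put $X = (x_{ij})$ with $x_{ij} = |\ip{u_i}{u_j}|$.
   If $X$ is not the identity matrix, then
   $$
      \| u_1 \cdots u_m \|^2 > \per X.
   $$
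\end{theorem}

For the proof we put $h = \lfloor m/2 \rfloor$.
Let $N_j$ be the number of permutations in $S_m$
having exactly $m - 2j$ cycles of odd length, fixed points included.

\begin{lemma}\label{lem:counting}\sl
   We have $N_j \leq \binom{h}{j} \kappa_m^j$ for $0 \leq j \leq h$.
\end{lemma}

\begin{proof}
Put $p_m(t) = \sum_j N_j t^{m-2j}$.
By the exponential formula,
$$
   \sum_{m \geq 0} p_m(t) \frac{s^m}{m!}
   = \exp \Bigl( t \sum_{l \text{ odd}} \frac{s^l}{l}
   + \sum_{l \text{ even}} \frac{s^l}{l} \Bigr),
$$
where $l$ runs over positive integers.
The logarithmic derivative in $s$ is $(t+s)/(1-s^2)$.
Hence $p_m = t p_{m-1} + (m-1)^2 p_{m-2}$, with $p_0 = 1$ and $p_1 = t$.
It follows that $N_j = \sum_I \prod_{i \in I} i^2$,
where $I$ runs over the $j$-element subsets of $\{ 1,\ldots,m-1 \}$
containing no two consecutive integers.

Divide $\{ 1,\ldots,m-1 \}$ into the $h$ groups $\{ m-1, m-2 \}$, $\{ m-3, m-4 \}, \ldots$,
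the last group being $\{ 2,1 \}$ or $\{ 1 \}$.
Let $\gamma_1,\ldots,\gamma_h$ be the sums of the squares in these groups.
Their mean is $\kappa_m$.
Each $I$ meets each group at most once,
so $N_j$ is at most the $j$th elementary symmetric function of $\gamma_1,\ldots,\gamma_h$.
Maclaurin's inequality now gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\textsl{\ref{thm:pairs}}]
For a matching $M$ on $\{ 1,\ldots,m \}$, put $w(M) = \prod_{\{ p,q \} \in M} x_{pq}^2$.
Let $\mu_j$ be the mean of $w(M)$ over the matchings with $j$ edges.
By Propositions~\ref{prop:expansion} and~\ref{prop:pair}, every matching $M$ satisfies
$$
   \| u_1 \cdots u_m \|^2 \geq \prod_{\{ p,q \} \in M} \bigl( 1 + (2^k-1) x_{pq}^2 \bigr).
$$
Averaging over the matchings with $h$ edges, we obtain
\begin{equation}\label{eq:lower}
   \| u_1 \cdots u_m \|^2 \geq \sum_{j=0}^h \binom{h}{j} (2^k-1)^j \mu_j.
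\end{equation}

Next we estimate $\per X$.
Take a cycle $(i_1 \cdots i_l)$ with $l \geq 2$, and read its indices modulo $l$.
Put $\xi = x_{i_1 i_2} \cdots x_{i_l i_1} \in [0,1]$.
For each $s$ modulo $l$, let $M_s$ be the matching with $\lfloor l/2 \rfloor$ edges
$\{ i_s, i_{s+1} \}$, $\{ i_{s+2}, i_{s+3} \}, \ldots$.
Comparing the geometric and arithmetic means, we have
\begin{equation}\label{eq:cycle}
   \xi \leq \xi^{2 \lfloor l/2 \rfloor / l}
   = \prod_s w(M_s)^{1/l}
   \leq \frac{1}{l} \sum_s w(M_s).
\end{equation}
Multiply this over the cycles of a permutation $\sigma$ counted by $N_j$.
The term of $\per X$ indexed by $\sigma$ is then bounded by
an average of values $w(M)$ with $|M| = j$.
When we sum over all these $\sigma$,
every matching with $j$ edges receives the same total weight, by symmetry.
Therefore
\begin{equation}\label{eq:upper}
   \per X \leq \sum_{j=0}^h N_j \mu_j.
\end{equation}
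By Lemma~\ref{lem:counting},
the right-hand side of (\ref{eq:upper}) is at most that of (\ref{eq:lower}).

It remains to see that the resulting inequality is strict.
If all $x_{ij}$ equal $1$, we have shown that
$\| u_1 \cdots u_m \|^2 \geq 2^{kh} \geq m! = \per X$,
and $m!$ is not a power of $2$.
Otherwise, since $X$ is not the identity matrix,
there are distinct $p,q,r$ such that $x_{pq}$, $x_{qr}$, $x_{rp}$
are neither all $0$ nor all $1$.
For the cycle $(p \, q \, r)$ the two ends of (\ref{eq:cycle}) differ,
so (\ref{eq:upper}) is strict.
\end{proof}
%
%
\section{Products of three quadratic forms}
\label{sec:three}
%
%
Since $\kappa_3 = 5$, Theorem~\ref{thm:pairs} covers three forms of any degree $k \geq 3$.
For $k=2$ no argument using only one pair can succeed.
Indeed, if $u_1 = u_2 = u_3 = z_1 z_2$, then $\| u_i u_j \|^2 = 4$, while $\per X = 6$.
Nevertheless the conclusion is still true.

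\begin{theorem}\label{thm:three}\sl
   Let $u_1, u_2, u_3$ be split quadratic forms of norm $1$,
   and put $X = (|\ip{u_i}{u_j}|)$.
   If $X$ is not the identity matrix, then
   $$
      \| u_1 u_2 u_3 \|^2 > \per X.
   $$
\end{theorem}

The missing amount will come from the term
$$
   C_1(u_3, u_1 u_2) = \sum_{i=1}^d \| (\partial_i u_3)^* (u_1 u_2) \|^2 .
$$
We give two lower bounds for it.
The first is useful when $u_1$ and $u_2$ interact weakly.

\begin{lemma}\label{lem:weak}\sl
   Let $u$, $f$, $g$ be quadratic forms with $\|f\| = \|g\| = 1$. Then
   $$
      C_1(u,fg) \geq
      \Bigl( 1 - |\ip{f}{g}| - \sqrt{C_1(f,g)} \Bigr)
      \bigl( C_1(u,f) + C_1(u,g) \bigr).
   $$
\end{lemma}

\begin{proof}
Put $\theta = |\ip{f}{g}| + \sqrt{C_1(f,g)}$.
Let $p = \sum p_i z_i$ and $q = \sum q_j z_j$ be linear forms.
Since $q^*(pg) = \ip{p}{q} g + p \, q^* g$, we have
\begin{align*}
   \ip{pg}{qf}
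   &= \ip{p}{q} \ip{g}{f} + \ip{q^* g}{p^* f} \\
   &= \ip{p}{q} \ip{g}{f}
   + \sum_{i,j} p_i \overline{q_j} \, \ip{\partial_j g}{\partial_i f}.
\end{align*}
By (\ref{eq:C_r}) and the Cauchy--Schwarz inequality,
$|\ip{pg}{qf}| \leq \theta \|p\| \, \|q\|$.
Moreover $\|pg\| \geq \|p\|$ and $\|qf\| \geq \|q\|$ by Proposition~\ref{prop:expansion}.
Hence
$$
   \| pg + qf \|^2 \geq (1 - \theta) (\|p\|^2 + \|q\|^2).
$$
Now take $p = (\partial_i u)^* f$ and $q = (\partial_i u)^* g$.
As $(\partial_i u)^*$ is a derivation, $pg + qf = (\partial_i u)^* (fg)$.
Summing over $i$ completes the proof.
\end{proof}

The second bound is of higher order in the inner products,
but it is independent of the relative position of $f$ and $g$.

\begin{lemma}\label{lem:strong}\sl
   Let $u$ be a split quadratic form of norm $1$.
   For all quadratic forms $f$ and $g$, we have
   $$
      C_1(u,fg) \geq 8 \, |\ip{f}{u}|^2 \, |\ip{g}{u}|^2 .
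   $$
\end{lemma}

\begin{proof}
The symmetric matrix of $u$ has rank at most $2$.
By the Autonne--Takagi factorization, after a unitary change of the variables,
$$
   u = \frac{s z_1^2 + t z_2^2}{\sqrt{2}}, \qquad s,t \geq 0, \quad s^2 + t^2 = 1.
$$
Then $C_1(u,fg) = 2s^2 \| \partial_1 (fg) \|^2 + 2t^2 \| \partial_2 (fg) \|^2$.
Let $e_j$ be the coefficient of $z_1^{4-j} z_2^j$ in $fg$.
Discarding all other monomials, we obtain
\begin{equation}\label{eq:binary}
   C_1(u,fg) \geq 2 \sum_{j=0}^4 \bigl( (4-j) s^2 + j t^2 \bigr) (4-j)! \, j! \, |e_j|^2 .
\end{equation}

We introduce three polynomials in one variable:
\begin{align*}
   F(y) &= f(s^{1/4}, t^{1/4} y, 0,\ldots,0) = F_0 + F_1 y + F_2 y^2, \\
   G(y) &= g(s^{1/4}, t^{1/4} y, 0,\ldots,0) = G_0 + G_1 y + G_2 y^2, \\
   H(y) &= F(y) G(y) = H_0 + H_1 y + \cdots + H_4 y^4.
\end{align*}
Here $|H_j|^2 = s^{(4-j)/2} t^{j/2} |e_j|^2$, with the convention $0^0 = 1$.
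Since $(4-j) s^2 + j t^2 \geq 4 s^{(4-j)/2} t^{j/2}$,
the inequality (\ref{eq:binary}) yields
$$
   C_1(u,fg) \geq
   192 |H_0|^2 + 48 |H_1|^2 + 32 |H_2|^2 + 48 |H_3|^2 + 192 |H_4|^2 .
$$

Recall the Mahler measure
$\mathcal{M}(P) = \exp \frac{1}{2\pi} \int_0^{2\pi} \log |P(e^{i\varphi})| \, d\varphi$
of a polynomial $P$, with $\mathcal{M}(0) = 0$.
It is multiplicative.
By Jensen's formula, it is at least the absolute value of the constant coefficient of $P$,
and at least that of the leading coefficient.
By Landau's inequality, $\mathcal{M}(P)^2$ is at most
the sum of the squared absolute values of the coefficients.
Put $R = \mathcal{M}(H)$ and $r = (|H_0|^2 + |H_4|^2)^{1/2}$.
Landau's inequality gives
\begin{equation}\label{eq:Mahler lower}
   C_1(u,fg) \geq 160 r^2 + 32 R^2 .
\end{equation}

On the other hand, $\ip{f}{u} = \sqrt{2} \, (\sqrt{s} \, F_0 + \sqrt{t} \, F_2)$,
and similarly for $g$.
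Thus
$$
   \ip{f}{u} \ip{g}{u}
   = 2 (s H_0 + t H_4) + 2 \sqrt{st} \, (F_0 G_2 + F_2 G_0).
$$
The numbers $|F_0 G_2|$ and $|F_2 G_0|$ are both at most
$\mathcal{M}(F) \mathcal{M}(G) = R$.
Their product is $|H_0 H_4| \leq r^2/2$, so the smaller one is at most $r/\sqrt{2}$.
As $|s H_0 + t H_4| \leq r$ and $st \leq 1/2$, we get
$$
   |\ip{f}{u} \ip{g}{u}| \leq 2r + \sqrt{2} \Bigl( R + \frac{r}{\sqrt{2}} \Bigr)
   = 3r + \sqrt{2} \, R.
$$
Finally, by the Cauchy--Schwarz inequality and (\ref{eq:Mahler lower}),
$$
   (3r + \sqrt{2} \, R)^2
   \leq \Bigl( \frac{9}{160} + \frac{2}{32} \Bigr) (160 r^2 + 32 R^2)
   \leq \frac{19}{160} \, C_1(u,fg).
$$
Since $19/160 < 1/8$, the lemma is proved.
\end{proof}

These two lemmas together cover all configurations.

\begin{proof}[Proof of Theorem~\textsl{\ref{thm:three}}]
Put
$$
   a = |\ip{u_1}{u_2}|, \qquad b = |\ip{u_1}{u_3}|, \qquad c = |\ip{u_2}{u_3}|.
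$$
After renumbering we may assume that $a \geq b$ and $a \geq c$, so that $0 < a \leq 1$.
We also put $\eta = C_1(u_1,u_2)$ and $E = C_1(u_3, u_1 u_2)$.
By Proposition~\ref{prop:expansion},
$$
   \| u_1 u_2 u_3 \|^2 \geq \| u_1 u_2 \|^2 + E = 1 + a^2 + \eta + E,
$$
while $\per X = 1 + a^2 + b^2 + c^2 + 2abc$.
If the theorem failed, we would therefore have
\begin{equation}\label{eq:failure}
   \eta + E \leq b^2 + c^2 + 2abc.
\end{equation}
We show that this is impossible.
Note that, by Proposition~\ref{prop:pair},
\begin{equation}\label{eq:three pairs}
   \eta \geq 2a^2, \qquad C_1(u_3,u_1) \geq 2b^2, \qquad C_1(u_3,u_2) \geq 2c^2 .
\end{equation}

First suppose that $a \leq 1/4$.
By (\ref{eq:failure}), $\eta \leq 2a^2 + 2a^3 \leq 5/32$, and hence $\sqrt{\eta} < 2/5$.
Thus $1 - a - \sqrt{\eta} > 7/20$,
and Lemma~\ref{lem:weak} together with (\ref{eq:three pairs}) gives
$$
   E \geq \frac{7}{10} (b^2 + c^2).
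$$
But $\eta \geq 2a^2 \geq b^2 + c^2$, so (\ref{eq:failure}) also gives
$E \leq 2abc \leq (b^2 + c^2)/4$.
Hence $b = c = 0$.
Then (\ref{eq:failure}) forces $\eta = 0$, which contradicts $\eta \geq 2a^2 > 0$.

Next suppose that $a > 1/4$, and put $\lambda = bc/a^2 \in [0,1]$.
From $(a^2 - b^2)(a^2 - c^2) \geq 0$ we get $b^2 + c^2 \leq a^2 (1 + \lambda^2)$.
By (\ref{eq:failure}) and (\ref{eq:three pairs}),
\begin{align*}
   E &\leq 2a^3 \lambda - a^2 (1 - \lambda^2) \\
   &= 2a^3 \lambda^2 - a^2 (1 - \lambda)(1 + \lambda - 2a\lambda).
\end{align*}
Since $E \geq 0$, the first line shows that $\lambda > 0$.
Since $1 + \lambda \geq 2a\lambda$, the second line then shows that
$$
   E \leq 2a^3 \lambda^2 < 8a^4 \lambda^2 = 8 b^2 c^2 .
$$
This contradicts Lemma~\ref{lem:strong}.
\end{proof}
%
%
\section{Marcus's conjecture}
%
%
Translating the above results back into matrices, we reach our main theorem.

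\begin{theorem}\label{thm:main}\sl
   Let $k \geq 2$.
   Assume either that $m = 3$, or that $m \geq 4$ and $2^k \geq \kappa_m + 1$.
   Let $A = (A_{ij})_{1 \leq i,j \leq m}$ be a positive semidefinite Hermitian matrix
   with blocks of size $k \times k$.
   Then
   $$
      \per A
      \geq \per \bigl( |\per A_{ij}| \bigr)_{1 \leq i,j \leq m}
      \geq \per \bigl( \per A_{ij} \bigr)_{1 \leq i,j \leq m}.
   $$
   If $A$ has no zero row, then equality holds in \textnormal{(\ref{eq:Marcus})}
   if and only if $A_{ij} = 0$ for all $i \ne j$.
\end{theorem}

\begin{proof}
The matrix $(\per A_{ij})$ is Hermitian, so its permanent is real,
and the second inequality follows from the triangle inequality.
If $A$ has a zero row, all three quantities vanish.
So assume that $A$ has no zero row.
Then the split forms $u_1,\ldots,u_m$ in (\ref{eq:translation}) are nonzero.
Multiplying one $u_i$ by a positive number multiplies all three quantities by its square.
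Hence we may assume that $\|u_i\| = 1$ for all $i$.

Put $X = (|\ip{u_i}{u_j}|)$.
If $X$ is not the identity matrix, then $\per A > \per X$.
Indeed, this is Theorem~\ref{thm:three} when $(m,k) = (3,2)$,
and Theorem~\ref{thm:pairs} in all other cases, because $\kappa_3 + 1 = 6 \leq 2^3$.

If $X$ is the identity matrix, the second and third quantities equal $1$.
By Proposition~\ref{prop:expansion}, for $i \ne j$,
$$
   \per A \geq \| u_i u_j \|^2 \geq 1 + C_1(u_i,u_j) \geq 1.
$$
This proves the inequality.
Moreover, equality in (\ref{eq:Marcus}) forces $C_1(u_i,u_j) = 0$ for all $i \ne j$,
and then $A_{ij} = 0$ by Lemma~\ref{lem:vanishing}.
Conversely, for a block diagonal matrix both sides of (\ref{eq:Marcus})
equal $\prod_i \per A_{ii}$.
\end{proof}

\begin{remark}
   The absolute values in Theorem~\ref{thm:main} give further cases of permanental dominance.
   Let $(m,k)$ be as in the theorem, and let $\Gamma$ be a group with
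   $S_k^m \subset \Gamma \subset S_k \wr S_m$.
   Let $\chi$ be a character of $\Gamma$ whose kernel contains $S_k^m$.
   Writing $A = (a_{pq})$, we have
   $$
      \sum_{\sigma \in \Gamma} \frac{\chi(\sigma)}{\chi(1)} \prod_{p=1}^{mk} a_{p \sigma(p)}
      = \sum_{\pi \in \Gamma / S_k^m} \frac{\chi(\pi)}{\chi(1)} \prod_{i=1}^m \per A_{i \pi(i)}
      \leq \per A,
   $$
   because $|\chi(\pi)| \leq \chi(1)$.
\end{remark}

Theorem~\ref{thm:main} and Lieb's result cover $m \leq 3$ for $k=2$,
$m \leq 4$ for $k=3$, $m \leq 5$ for $k=4$, $m \leq 7$ for $k=5$, and $m \leq 10$ for $k=6$.
The smallest matrices not covered are those with $(m,k) = (4,2)$.
To treat them in the same way, one would need lower bounds for $C_1(u_1 u_2, u_3 u_4)$
analogous to Lemmas~\ref{lem:weak} and~\ref{lem:strong}.

\end{document}
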